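\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Card}{Card}

\title{Recognizability in multidimensional\\ $S$-adic shifts and tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the recognizability theory of $S$-adic shifts to all dimensions.
A sequence of $d$-dimensional morphisms of alphabet rank $r$ is shown to be recognizable for aperiodic points at all but at most $3^{d^2}r^{d+1}$ levels, without any assumption of primitivity, growth or constant size.
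We also prove eventual recognizability for sequences of tile substitutions of $\R^d$ with finite local complexity.
For general fusion rules the statement is false, already with two rectangles per level.
Under a finite rank hypothesis, thick periodic tubes are the only obstruction, and this gives a version of the Downarowicz--Maass theorem for $\Z^d$.
Our main tool is the theory of annihilating polynomials.
\end{abstract}

\section{Introduction}
A substitution replaces each letter of a configuration, or each tile of a tiling, by a finite pattern.
It is recognizable when this operation can be undone in only one way.
The hierarchy of supertiles can then be read from the configuration itself, and most of the spectral and topological theory of substitutive systems starts from this fact.

In dimension one, the subject is well understood.
Moss\'e \cite{Mosse1992,Mosse1996} treated primitive aperiodic morphisms, and her hypotheses were removed step by step in \cite{BKM,BSTY,BPR}.
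For $S$-adic shifts, where the morphism changes from one level to the next, recognizability may fail at some levels.
Berth\'e, Steiner, Thuswaldner and Yassawi \cite{BSTY} gave conditions under which it fails only finitely often, a property called eventual recognizability.
B\'eal, Perrin, Restivo and Steiner \cite{BPRS} then showed that, for aperiodic points, it suffices that the alphabets have bounded size along a subsequence of levels.
The least such bound is the alphabet rank.
A close relative of this result is the theorem of Downarowicz and Maass \cite{DM}, by which a minimal Cantor system of finite topological rank is an odometer or a shift space.

In higher dimension, Solomyak \cite{Solomyak} proved recognizability for primitive aperiodic self-affine tilings.
Some non-primitive cases were settled by Cortez and Solomyak \cite{CS}, and Walton \cite{Walton} recently removed all minimality assumptions.
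For substitutions of constant shape, see also \cite{Cabezas,CL}.
These results concern the iteration of a single substitution.
Sequences of substitutions are also common in dimension $d\ge2$, in the form of $S$-adic shifts \cite{AS}, of inductions of toral $\Z^2$-rotations \cite{Labbe}, and of the fusion rules of Frank and Sadun \cite{FS}.
To our knowledge, no general recognizability theorem is available for them.
Walton \cite[Section~1]{Walton} suggests that the theorem of \cite{BPRS} should have geometric analogues.

We prove such a theorem in the two usual settings.
In the symbolic one, letters are mapped to nonempty rectangular words whose sizes may depend on the letter and on the level.
In the geometric one, a fixed finite set of tiles of $\R^d$ is inflated and subdivided by a rule that depends on the level.
The precise statements are Theorems~\ref{t:morphisms} and~\ref{t:tilings}.

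\begin{maintheorem}
In every dimension $d$, eventual recognizability for aperiodic points holds for
\begin{enumerate}
\item all sequences of $d$-dimensional morphisms of finite alphabet rank;
\item all sequences of tile substitutions of $\R^d$ with finite local complexity.
\end{enumerate}
\end{maintheorem}

Neither part assumes primitivity or growth, infinitely many different rules may be used, and the shift spaces may contain periodic points.
In the first part, the number of exceptional levels is at most $3^{d^2}r^{d+1}$, where $r$ is the alphabet rank.
For a constant sequence, we obtain Moss\'e's theorem for every $d$-dimensional morphism, including those that are not associated with any self-affine tiling.

One might expect a common generalization to all fusion rules with a bounded number of supertiles.
It does not exist.
We give a planar fusion rule with two rectangles per level which is minimal, has only aperiodic points, and is recognizable at no level (Proposition~\ref{p:example}).
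Its tilings contain arbitrarily thick periodic strips.
We show that, for $\Z^d$-systems built from a bounded number of towers of arbitrary shapes, such periodic tubes are the only obstruction (Theorem~\ref{t:tubes}).
In particular, such a system is a shift space as soon as each nonzero element of $\Z^d$ acts minimally.

The proof in \cite{BPRS} rests on the defect theorem for words, which is known to fail for planar figures \cite{Moczurad}.
We keep its plan of finding a bounded integer that changes at each exceptional level, but our integer is the rank of a module over a ring of Laurent polynomials.
Ranks over polynomial rings were applied to word equations by Saarela \cite{Saarela}, and towers are used as generators of function spaces by Burguet and Shi \cite{BS}.
When the rank does not change, the difference of two desubstitutions is annihilated by a polynomial.
For $d=1$ this makes the difference periodic.
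For $d\ge2$ it only makes it a sum of periodic functions, by a theorem of Kari and Szabados \cite{KS}, and this is compatible with aperiodicity.
Our main step (Proposition~\ref{p:key}) is to observe the point at $d+1$ positions at once, and to record the order of their coordinates.
This keeps the rank bounded and produces a difference that no polynomial annihilates.

Sections~\ref{s:symbolic} and~\ref{s:recognizable} contain the definitions and translate recognizability into a statement on grid tilings.
Annihilators are studied in Section~\ref{s:annihilators}.
The two parts of the Main Theorem are proved in Sections~\ref{s:levels} and~\ref{s:tiles}, the second by an independent argument.
Section~\ref{s:shapes} deals with arbitrary shapes.

\section{Symbolic dynamics}\label{s:symbolic}
We fix $d\ge1$ and index coordinates by $e\in\{1,\dots,d\}$.
The notions below are those of \cite{Mozes,AS,Labbe}.

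\subsection{Words and shift spaces}
A \emph{box} is a set $\prod_e\{0,\dots,\ell_e-1\}$ with \emph{sides} $\ell_e\ge1$.
A \emph{word} on a finite alphabet $A$ is a map from a box to $A$, and a \emph{point} is a map from $\Z^d$ to $A$.
A word $w$ is a \emph{factor} of a word or point $x$ if there is $t$ such that $w(k)=x(t+k)$ for all $k$ in the box of $w$.

For any map $x$ defined on $\Z^d$, we set $(T^ux)(z)=x(z+u)$.
The \emph{periods} of $x$ are the vectors $u$ with $T^ux=x$.
They form a group, and $x$ is \emph{aperiodic} if this group is $\{0\}$.
A \emph{shift space} is a closed subset of $A^{\Z^d}$ that is invariant under all $T^u$.

\subsection{Morphisms}
A ($d$-dimensional) \emph{morphism} $\sigma$ from $A$ to $B$ assigns to each $a\in A$ a word $\sigma(a)$ on $B$.
Since boxes are nonempty, no letter is erased.
A word or point $x$ on $A$ is \emph{compatible} with $\sigma$ if, for each $e$, the $e$-th side of $\sigma(x(z))$ depends only on $z_e$.
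The words $\sigma(x(z))$ then fit together into a word or point $\sigma(x)$, in which $\sigma(x(0))$ has its corner at the origin.

\subsection{$S$-adic shifts}
A \emph{sequence of morphisms} is a sequence $\sigma=(\sigma_n)_{n\ge0}$, where $\sigma_n$ is a morphism from $A_{n+1}$ to $A_n$, such that the word
\[
\sigma_{[n,m)}(a)=\sigma_n(\sigma_{n+1}(\cdots\sigma_{m-1}(a)\cdots))
\]
is defined for all $n\le m$ and $a\in A_m$.
Its \emph{alphabet rank} is $\liminf_n\Card(A_n)$.
Let $\cL^{(n)}(\sigma)$ be the set of factors of these words for a given $n$, and let $X^{(n)}(\sigma)$ be the shift space of points whose factors all belong to $\cL^{(n)}(\sigma)$.

\begin{lemma}\label{l:onto}
The points of $X^{(n+1)}(\sigma)$ are compatible with $\sigma_n$, and $X^{(n)}(\sigma)$ is the set of translates of their images.
\end{lemma}

\begin{proof}
A word of $\cL^{(n+1)}(\sigma)$ is a factor of a word compatible with $\sigma_n$.
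It is therefore compatible with $\sigma_n$, and its image lies in $\cL^{(n)}(\sigma)$.
This gives the first assertion and one inclusion.

Let $y\in X^{(n)}(\sigma)$ and $R\ge1$.
The restriction of $y$ to $[-R,R]^d$ occurs in $\sigma_n(w)$ for some $w\in\cL^{(n+1)}(\sigma)$.
Center $w$ at the letter whose image covers the origin, and let $k$ be the position of the origin in that image.
The distance from this letter to the boundary of $w$ tends to infinity with $R$.
Along a subsequence, $k$ is constant and the words $w$ converge to some $x\in X^{(n+1)}(\sigma)$.
Then $y=T^k\sigma_n(x)$.
\end{proof}

\section{Recognizable morphisms}\label{s:recognizable}
A \emph{centered $\sigma_n$-representation} of a point $y$ is a pair $(x,k)$ such that $y=T^k\sigma_n(x)$ and $k$ belongs to the box of $\sigma_n(x(0))$.

\begin{definition}
A sequence of morphisms $\sigma$ is \emph{recognizable at level $n$ for aperiodic points} if no aperiodic point has two distinct centered $\sigma_n$-representations $(x,k)$ and $(x',k')$ with $x,x'\in X^{(n+1)}(\sigma)$.
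Otherwise the level $n$ is \emph{exceptional}.
The sequence is \emph{eventually recognizable for aperiodic points} if it has finitely many exceptional levels.
\end{definition}

Points with a single direction of periodicity have to be excluded.

\begin{example}
Let $d=2$.
Let every $\sigma_n$ map $a$ to the $2\times2$ square filled with $a$, and $b$ to the $2\times2$ square with $b$ at $(0,0)$ and $(1,1)$ and $a$ elsewhere.
The point $y$ with $b$ on the diagonal and $a$ elsewhere has the centered representations $(y,(0,0))$ and $(y,(1,1))$ at every level.
\end{example}

It is convenient to draw all levels at the same scale.
Given boxes $(F_a)_{a\in A}$, the set of their \emph{cells} is $C=\{(a,k)\mid a\in A,\ k\in F_a\}$.

\begin{definition}
A point $\xi\in C^{\Z^d}$ is a \emph{grid tiling} if there are partitions $\mathcal I_1,\dots,\mathcal I_d$ of $\Z$ into finite intervals with the following property.
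Each product $I_1\times\dots\times I_d$ with $I_e\in\mathcal I_e$ is of the form $t+F_a$, where $\xi(t+k)=(a,k)$ for all $k\in F_a$.
\end{definition}

For $a\in A_n$, let $F_a$ be the box of $\sigma_{[0,n)}(a)$, and let $C_n$ be the set of cells of these boxes.
For $x\in X^{(n)}(\sigma)$, the point $\sigma_{[0,n)}(x)$ is made of the words $\sigma_{[0,n)}(x(z))$.
Each morphism stretches the coordinate axes separately, so these words are arranged along a grid and define a grid tiling $\hat x\in C_n^{\Z^d}$.
Let $Y_n$ be the set of translates of the tilings $\hat x$.

\begin{lemma}\label{l:cells}
There are maps $\pi_n\colon C_{n+1}\to C_n$ such that $\xi\mapsto\pi_n\circ\xi$ maps $Y_{n+1}$ onto $Y_n$.
If the level $n$ is exceptional, then two distinct elements of $Y_{n+1}$ have the same image, and this image is aperiodic.
\end{lemma}

\begin{proof}
For $a\in A_{n+1}$, the box $F_a$ is cut into the boxes of the letters of $\sigma_n(a)$.
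This assigns a cell of level $n$ to each cell of level $n+1$, and defines $\pi_n$.
We have $\pi_n\circ\hat x=\widehat{\sigma_n(x)}$, so surjectivity follows from Lemma~\ref{l:onto}.

Let $(x,k)$ be a centered $\sigma_n$-representation of $y$ with $x\in X^{(n+1)}(\sigma)$.
Let $j\in F_{x(0)}$ be the corner of the box that comes from the letter at position $k$ in $\sigma_n(x(0))$.
The tiling $T^j\hat x$ has image $\hat y$, and it determines $x$ and $j$, hence $(x,k)$.
Distinct representations thus give distinct preimages of $\hat y$.
Finally, a nonzero period $u$ of $\hat y$ preserves each partition $\mathcal I_e$ and moves its intervals by some number $v_e$ of places.
Then $v$ is a nonzero period of $y$.
\end{proof}

\section{Annihilators}\label{s:annihilators}
The ring $\Q[\Z^N]$ of Laurent polynomials $q=\sum_w q_wT^w$ acts on functions $f\colon\Z^N\to\Q$.
An \emph{annihilator} of $f$ is a \emph{nonzero} $q$ with $qf=0$.
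The \emph{rank} of a module over this domain is the largest cardinality of a linearly independent subset.
A module generated by $s$ elements has rank at most $s$.

\begin{lemma}\label{l:rank}
Let $M_0\subseteq M_1\subseteq\cdots$ be submodules of a $\Q[\Z^N]$-module of rank at most $s$.
For all but at most $s$ indices $i$, every $\varphi\in M_{i+1}$ satisfies $q\varphi\in M_i$ for some $q\ne0$.
\end{lemma}

\begin{proof}
If $\varphi\in M_{i+1}$ has no such $q$, then it can be added to any independent subset of $M_i$.
The rank of $M_{i+1}$ then exceeds that of $M_i$.
\end{proof}

We call \emph{configuration} a function $\Z^N\to\Z$ with finitely many values, and \emph{difference} a polynomial $T^u-1$ with $u\ne0$.
We use the following theorem of Kari and Szabados \cite[Section~3]{KS}, which holds for every $N$.

\begin{proposition}\label{p:KS}
A configuration that has an annihilator is annihilated by a finite product of differences.
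\end{proposition}

For a configuration $g$ on $\Z^d$, let $L(g)$ be the subspace of $\Q^d$ spanned by its periods.
A vector $u\in\Z^d$ lies in $L(g)$ exactly when some positive multiple of $u$ is a period of $g$.

\begin{definition}
A configuration $g\ne0$ is \emph{pure} if it is not annihilated by any product of differences $T^v-1$ with all $v\notin L(g)$.
\end{definition}

\begin{lemma}\label{l:independent}
Let $g$ be pure, and write $\Z^d=(L(g)\cap\Z^d)\oplus\Gamma$.
Then the functions $T^\gamma g$, $\gamma\in\Gamma$, are linearly independent over $\Q$.
\end{lemma}

\begin{proof}
This is clear if $\Gamma=\{0\}$.
Otherwise, a linear relation gives a nonzero element of $\Q[\Gamma]$ that annihilates the restriction of $g$ to each coset of $\Gamma$.
The group of periods has finite index in $L(g)\cap\Z^d$, so there are finitely many cosets up to periods.
We apply Proposition~\ref{p:KS} to each of them and multiply the resulting polynomials.
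This gives a product of differences $T^v-1$ with $v\in\Gamma\setminus\{0\}$ that annihilates $g$, a contradiction.
\end{proof}

\begin{lemma}\label{l:pure}
Let $f$ be a nonzero configuration on $\Z^d$.
There is a polynomial $p$ with integer coefficients such that $pf$ is pure.
Given $u\in\Z^d\setminus L(f)$, one can also require that $u\notin L(pf)$.
\end{lemma}

\begin{proof}
If $L(f)=\Q^d$, then $f$ is pure.
We may therefore assume that $u$ is given.
For every configuration $h$ and every $n\ge1$, we have
\begin{equation}\label{e:bounded}
u\notin L(h)\quad\Longrightarrow\quad u\notin L\big((T^{nu}-1)h\big).
\end{equation}
Indeed, if $n'u$ is a period of $(T^{nu}-1)h$ with $n'\ge1$, then $(T^{nn'u}-1)^2h=0$.
Each sequence $i\mapsto h(z+inn'u)$ is then affine and bounded, hence constant, and $u\in L(h)$.

Among the configurations $g=pf$ with $u\notin L(g)$, choose one for which $\dim L(g)$ is maximal.
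Let $h=p'g$, where $p'$ has integer coefficients and $u\notin L(h)$, and let $v\in\Z^d\setminus L(g)$.
We claim that $u\notin L((T^v-1)h)$.
If not, then $(T^v-1)(T^{nu}-1)h=0$ for some $n\ge1$.
The periods of $(T^{nu}-1)h$ then include $v$ and all periods of $g$.
By \eqref{e:bounded}, this contradicts the choice of $g$.

By induction, any product of differences $T^v-1$ with $v\notin L(g)$ maps $g$ to a configuration $h$ with $u\notin L(h)$.
In particular $h\ne0$, so $g$ is pure.
\end{proof}

We now come to the main step.
Put $N=d(d+1)$.
We write the elements of $\Z^N$ as $Z=(z_0,\dots,z_d)$ with $z_j=(z_{j,1},\dots,z_{j,d})\in\Z^d$.
The bracket $[P]$ is $1$ if $P$ holds and $0$ otherwise.

\begin{proposition}\label{p:key}
Let $f_0$ be a nonzero configuration on $\Z^d$, and let $y\in A^{\Z^d}$ be aperiodic.
There are letters $c_1,\dots,c_d\in A$ and a set $J\subseteq\{1,\dots,d\}^2$ such that the configuration
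\[
\Phi(Z)=f_0(z_0)\prod_{j=1}^d\,[y(z_j)=c_j]\prod_{(j,e)\in J}[z_{j,e}\ge z_{0,e}]
\]
on $\Z^N$ has no annihilator.
\end{proposition}

\begin{proof}
\emph{Choice of the letters.}
By Lemma~\ref{l:pure}, some $g_0=p_0f_0$ is pure.
Let $L_0=L(g_0)$.
For $j=1,\dots,d$ in turn, choose a nonzero vector $u_j\in\Z^d$, taking it in $L_0\cap\dots\cap L_{j-1}$ if this space is nonzero.
No positive multiple of $u_j$ is a period of $y$, and $A$ is finite.
Hence there is a letter $c_j$ such that $f_j(z)=[y(z)=c_j]$ satisfies $u_j\notin L(f_j)$.
Lemma~\ref{l:pure} gives a pure $g_j=p_jf_j$ such that $L_j=L(g_j)$ does not contain $u_j$.
The dimension of the intersection drops at each step until it is zero, so
\[
L_0\cap L_1\cap\dots\cap L_d=\{0\}.
\]

\emph{Choice of $J$.}
Let $V=L_0\times\dots\times L_d\subseteq\Q^N$.
If all the linear forms $\ell_{j,e}(Z)=z_{j,e}-z_{0,e}$ vanish at $Z\in V$, then $z_0=\dots=z_d$ lies in every $L_j$, and $Z=0$.
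These forms therefore span the dual of $V$.
Choose $J$ such that the map $\ell=(\ell_i)_{i\in J}\colon\Q^N\to\Q^J$ restricts to an isomorphism from $V$ onto $\Q^J$.

Let $\Psi(Z)=\prod_{j=0}^dg_j(z_j)$, and let $\Lambda$ be the product of the groups of periods of $g_0,\dots,g_d$.
It consists of periods of $\Psi$ and has finite index in $V\cap\Z^N$.
In particular, $\ell(\Lambda)$ has finite index in $\Z^J$.
Let $\rho'$ be such that every point of $\R^J$ is within $\rho'$ of $\ell(\Lambda)$ for the maximum norm.

Choose a complement $\Gamma_j$ of $L_j\cap\Z^d$ in $\Z^d$, and let $\Gamma=\Gamma_0\times\dots\times\Gamma_d$.
Let $\gamma\colon\Z^N\to\Gamma$ be the projection along $V\cap\Z^N$.
A tensor product of independent families is independent.
Thus, by Lemma~\ref{l:independent}, the translates of $\Psi$ by the elements of $\Gamma$ are linearly independent.

Let $p\in\Q[\Z^N]$ be the product of the $p_j$, where $p_j$ acts on the variable $z_j$.
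Let $\rho$ bound the numbers $|\ell_i(w)|$ for $i\in J$ and $w$ in the support of $p$.
When all $|\ell_i(Z)|$ exceed $\rho$, the last product in $\Phi$ takes the same value at all points involved in $(p\Phi)(Z)$.
Hence
\begin{equation}\label{e:far}
(p\Phi)(Z)=\Psi(Z)\prod_{i\in J}[\ell_i(Z)>0]
\qquad\text{if $|\ell_i(Z)|>\rho$ for all $i\in J$.}
\end{equation}

\emph{Dilation of an annihilator.}
Suppose that $\Phi$ has an annihilator.
By Proposition~\ref{p:KS}, it is annihilated by a product of differences $q=\sum_{w\in W}q_wT^w$, where $W$ is the support of $q$.
Since $T^u-1$ divides $T^{nu}-1$, the polynomial $\sum_wq_wT^{nw}$ is a multiple of $q$ for every $n\ge1$.
It thus annihilates $p\Phi$.
Fix $n>2(\rho+\rho')$ divisible by the index of $\Lambda$ in $V\cap\Z^N$.
Let $\theta$ be a maximal element of $\ell(W)$ for the componentwise order, and let $W_\theta=\{w\in W\mid\ell(w)=\theta\}$.

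Let $Z\in\Z^N$.
Choose $\lambda\in\Lambda$ such that $\ell_i(Z+\lambda)$ is within $\rho'$ of $n(\frac12-\theta_i)$ for all $i\in J$.
For $w\in W$, the number $\ell_i(Z+\lambda+nw)$ is within $\rho'$ of $n(\ell_i(w)-\theta_i+\frac12)$.
It is larger than $\rho$ if $\ell_i(w)\ge\theta_i$, and smaller than $-\rho$ otherwise.
By the maximality of $\theta$, these numbers are positive for all $i\in J$ exactly when $w\in W_\theta$.
Using \eqref{e:far} and the fact that $\lambda$ and $n(w-\gamma(w))$ belong to $\Lambda$, we get
\[
0=\sum_{w\in W}q_w\,(p\Phi)(Z+\lambda+nw)=\sum_{w\in W_\theta}q_w\,\Psi(Z+n\gamma(w)).
\]
The vectors $\gamma(w)$, $w\in W_\theta$, are distinct, because $\ell$ is injective on $V$.
Since $Z$ is arbitrary, we have found a nontrivial linear relation between translates of $\Psi$ by elements of $\Gamma$.
This is a contradiction.
\end{proof}

\section{Levels of recognizability}\label{s:levels}
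We first prove a statement on a single finite set of boxes whose cells are colored more and more finely.
The bound does not depend on the sizes of the boxes.

\begin{proposition}\label{p:chain}
Let $C$ be the set of cells of boxes $(F_a)_{a\in A}$, with $\Card(A)=r$.
Let $\kappa_0,\dots,\kappa_m$ be maps defined on $C$ such that each $\kappa_i$ is a function of $\kappa_{i+1}$.
There are at most $3^{d^2}r^{d+1}$ indices $i<m$ for which there exist grid tilings $\xi,\xi'$ such that
\begin{equation}\label{e:pair}
\kappa_i\circ\xi=\kappa_i\circ\xi'\text{ is aperiodic}\qquad\text{and}\qquad\kappa_{i+1}\circ\xi\ne\kappa_{i+1}\circ\xi'.
\end{equation}
\end{proposition}

\begin{proof}
Let $G$ be the set of grid tilings.
The ring $\Q[\Z^N]$ acts on the functions $G\times\Z^N\to\Q$ through the second variable.
For $Z\in\Z^N$, let $s(Z)\in\{-1,0,1\}^{d^2}$ be the list of signs of the numbers $z_{j,e}-z_{0,e}$, $1\le j,e\le d$.
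Let $M_i$ be the module generated by the functions $\varphi(\xi,Z)$ that depend only on
\[
\kappa_i(\xi(z_0)),\ \dots,\ \kappa_i(\xi(z_d))\quad\text{and}\quad s(Z).
\]
Then $M_0\subseteq\dots\subseteq M_m$.

For $\mathbf a=(a_0,\dots,a_d)\in A^{d+1}$ and $\mathbf s\in\{-1,0,1\}^{d^2}$, put
\[
\psi_{\mathbf a,\mathbf s}(\xi,Z)=[s(Z)=\mathbf s]\prod_{j=0}^d\,[\xi(z_j)=(a_j,0)].
\]
We claim that these $3^{d^2}r^{d+1}$ functions generate a module containing $M_m$.
Let $K=(k_0,\dots,k_d)$ with $k_j\in F_{a_j}$.
Then $T^{-K}\psi_{\mathbf a,\mathbf s}$ is the indicator function of the set of pairs $(\xi,Z)$ such that $\xi(z_j)=(a_j,k_j)$ for all $j$ and $s(Z-K)=\mathbf s$.
These finitely many sets partition $G\times\Z^N$.
It suffices to check that $s(Z)$ is constant on each of them, since the generators of $M_m$ are then constant on each of them as well.

The number $z_{j,e}-k_{j,e}$ is the left end of the interval of $\mathcal I_e$ containing $z_{j,e}$.
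If $\mathbf s_{j,e}\ne0$, then $z_{j,e}$ and $z_{0,e}$ lie in different intervals, and their difference has sign $\mathbf s_{j,e}$.
If $\mathbf s_{j,e}=0$, their difference is $k_{j,e}-k_{0,e}$.
This proves the claim.

Now let $i,\xi,\xi'$ satisfy \eqref{e:pair}, and put $y=\kappa_i\circ\xi$.
For a suitable color $c_0$, the configuration
\[
f_0(z)=[\kappa_{i+1}(\xi(z))=c_0]-[\kappa_{i+1}(\xi'(z))=c_0]
\]
is nonzero.
Let $c_1,\dots,c_d$, $J$ and $\Phi$ be given by Proposition~\ref{p:key}.
The function
\[
\varphi(\eta,Z)=[\kappa_{i+1}(\eta(z_0))=c_0]\prod_{j=1}^d\,[\kappa_i(\eta(z_j))=c_j]\prod_{(j,e)\in J}[z_{j,e}\ge z_{0,e}]
\]
belongs to $M_{i+1}$, and $\varphi(\xi,\cdot)-\varphi(\xi',\cdot)=\Phi$.
Every element of $M_i$ takes the same value at $(\xi,Z)$ and at $(\xi',Z)$.
Hence $q\varphi\in M_i$ implies $q\Phi=0$, and thus $q=0$.
By Lemma~\ref{l:rank}, this happens for at most $3^{d^2}r^{d+1}$ indices $i$.
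\end{proof}

\begin{theorem}\label{t:morphisms}
A sequence of $d$-dimensional morphisms of finite alphabet rank $r$ has at most $3^{d^2}r^{d+1}$ exceptional levels.
In particular, it is eventually recognizable for aperiodic points.
\end{theorem}

\begin{proof}
There are arbitrarily large $m$ with $\Card(A_m)=r$.
For such an $m$ and for $n\le m$, let $\kappa_n=\pi_n\circ\dots\circ\pi_{m-1}\colon C_m\to C_n$.
If $n<m$ is exceptional, Lemma~\ref{l:cells} gives two distinct elements of $Y_{n+1}$ with the same aperiodic image in $Y_n$.
By the same lemma, they lift to grid tilings $\xi,\xi'\in Y_m$, and these satisfy \eqref{e:pair} with $i=n$.
Proposition~\ref{p:chain} bounds the number of such $n$.
\end{proof}

For a constant sequence $(\sigma,\sigma,\dots)$, the shift spaces of all levels are equal to one space $X(\sigma)$.
If one level is exceptional, then all of them are.
This gives the following result.

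\begin{corollary}
Let $\sigma$ be a $d$-dimensional morphism from $A$ to $A$ whose iterates are defined on all letters.
Every aperiodic point of $X(\sigma)$ has exactly one centered $\sigma$-representation $(x,k)$ with $x\in X(\sigma)$.
\end{corollary}

\section{Tile substitutions}\label{s:tiles}
In this section, a \emph{tile} is a nonempty compact subset of $\R^d$ that is the closure of its interior, possibly with a label.
A \emph{tiling} is a set of tiles with disjoint interiors that covers $\R^d$.
A tiling $x$ is \emph{aperiodic} if $x+v\ne x$ for all $v\ne0$.
We write $x\equiv_Rx'$ if the same tiles of $x$ and of $x'$ meet the closed ball of radius $R$ centered at the origin.
This implies $x-v\equiv_{R-|v|}x'-v$ for $|v|\le R$.

Fix a finite set $P$ of \emph{prototiles}, no two of which are translates of each other.
We may assume that each one contains the origin and has diameter at most $1$.
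A \emph{tile substitution} $\sigma$ consists of an invertible linear map $Q$ and, for each $p\in P$, a finite set $\sigma(p)$ of translates of prototiles with disjoint interiors and with union $Qp$.
It acts on sets of tiles by $\sigma(p+t)=\sigma(p)+Qt$.

Let $\sigma=(\sigma_n)_{n\ge0}$ be a sequence of tile substitutions on $P$, with linear maps $Q_n$.
Let $X^{(n)}(\sigma)$ be the set of tilings each of whose finite subsets has a translate contained in some $\sigma_{[n,m)}(p)$.
A given tile belongs to only finitely many sets $\sigma_n(p+t)$, so the diagonal argument of Lemma~\ref{l:onto} shows that $\sigma_n$ maps $X^{(n+1)}(\sigma)$ onto $X^{(n)}(\sigma)$.
The level $n$ is \emph{exceptional} if some aperiodic tiling has two preimages under this map.

Let $X=\bigcup_nX^{(n)}(\sigma)$.
The \emph{$R$-neighborhood} of a tile $p+t$ of a tiling $x$ is the class of $x-t$ for $\equiv_R$.
We say that $\sigma$ has \emph{finite local complexity} if, for each $R$, finitely many $R$-neighborhoods occur in the tilings of $X$.
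This holds, for instance, if the prototiles are convex polytopes and all these tilings are face to face.
We assume finite local complexity in the rest of the section.

Put $\rho=4d+7$.
Let $x,x'\in X$, and let $p+t\in x$ and $p'+t'\in x'$ be two tiles that intersect, with $\rho$-neighborhoods $U$ and $U'$.
The triple $(U,U',t'-t)$ is an \emph{overlap of $(x,x')$ at $(t,t')$}.
Its \emph{offset} $t'-t$ has norm at most $2$.

A \emph{subdivision} $c$ is a rule that cuts each prototile into finitely many tiles of any shape.
It extends to tilings by translation, and $x\equiv_Rx'$ implies $c(x)\equiv_Rc(x')$.
The first lemma is a form of the principle that close repetitions of a patch yield periods, used by Solomyak \cite{Solomyak} and Walton \cite{Walton}.

\begin{lemma}\label{l:local}
Let $c$ be a subdivision, and let $x,x',\tilde x,\tilde x'\in X$ satisfy $c(x)=c(x')=y$ and $c(\tilde x)=c(\tilde x')$.
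Suppose that $(U,U',v)$ is an overlap of $(x,x')$ at $(t,t')$, and that $(U,U',v+\delta)$ is an overlap of $(\tilde x,\tilde x')$.
Then, for every tile $\tau$ within distance $\rho-2$ of $t'$, we have $\tau\in y$ if and only if $\tau+\delta\in y$.
\end{lemma}

\begin{proof}
Let $\tilde y=c(\tilde x)$, and let the second overlap be at $(\tilde t,\tilde t')$.
We have $y-t\equiv_\rho\tilde y-\tilde t$ and $|v+\delta|\le2$.
Therefore
\[
y-t'\equiv_\rho\tilde y-\tilde t'=\tilde y-\tilde t-(v+\delta)\equiv_{\rho-2}y-t-(v+\delta)=y-t'-\delta.\qedhere
\]
\end{proof}

The second lemma takes the place of self-similarity.
The set that it provides does not depend on the subdivision.

\begin{lemma}\label{l:offsets}
There is a finite set $D\subset\R^d$ with the following property.
If $x,x'\in X$ and $c(x)=c(x')$ for some subdivision $c$, then any two offsets of $(x,x')$ differ by an element of $D$.
\end{lemma}

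\begin{proof}
Let $\Sigma_0$ be the finite set of vectors $t_2-t_1$, where $p_1+t_1$ and $p_2+t_2$ are intersecting tiles of one tiling of $X$.
Let $\Sigma=\Sigma_0-\Sigma_0$, and let $\Xi$ be the group generated by $\Sigma$.
Every subgroup of $\Xi$ is finitely generated.
Let $V$ be the set of offsets of $(x,x')$.
The nonempty intersections of a tile of $x$ with a tile of $x'$ form a locally finite closed cover of the connected space $\R^d$.
Two of them that meet give offsets differing by an element of $\Sigma$.
Hence any two points of $V$ are joined by a path in $V$ with steps in $\Sigma$.

Fix an overlap $(U,U',v)$ at $(t,t')$.
Let $\Delta\subseteq\Xi$ be the set of $\delta$ such that $(U,U',v+\delta)$ is an overlap of $(x,x')$.
Its elements have norm at most $4$.
We claim that $\Delta$ generates a discrete group.
Suppose not, and choose in $\Delta$ a basis of its real span.
Some element of $\Delta$ is not a rational combination of this basis, since the group is finitely generated and not discrete.
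We thus obtain $\delta_1,\dots,\delta_k\in\Delta$, with $k\le d+1$, that generate a non-discrete group.

Let $w=\sum_ia_i\delta_i$ with $a\in\Z^k$ and $0<|w|\le1$.
Join $0$ to $a$ by a path in $\Z^k$ with unit steps that stays within $1$ of the segment $[0,a]$ for the maximum norm.
Its image is a path from $0$ to $w$ with steps $\pm\delta_i$, inside the ball of radius $4k+1\le\rho-2$.
Let $\tau$ be a tile of $c(x)$ containing $t'$.
Applying Lemma~\ref{l:local} at each step, with $(\tilde x,\tilde x')=(x,x')$, we get $\tau+w\in c(x)$.
For small $w$, the tiles $\tau$ and $\tau+w$ are distinct and their interiors meet.
This contradiction proves the claim.

Color each $v\in V$ by one pair $(U,U')$ such that $(U,U',v)$ is an overlap.
Call a finite colored path \emph{admissible} if it starts at $0$, has distinct vertices of norm at most $4$, has steps in $\Sigma$, and if, for each color, the differences of the vertices of this color generate a discrete group.
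By the claim, every path in $V$ with distinct vertices and steps in $\Sigma$ has an admissible translate.

Admissible paths form a finitely branching tree that depends only on $X$.
Suppose that it has an infinite branch.
Then some color occurs infinitely often on this branch.
The differences of the vertices of this color generate a subgroup of $\Xi$.
This subgroup is generated by finitely many of them, so it is discrete.
But it contains an infinite bounded set, which is absurd.
By K\"onig's lemma, admissible paths have length at most some $l$.
We take for $D$ the set of sums of at most $l$ elements of $\Sigma$.
\end{proof}

\begin{theorem}\label{t:tilings}
A sequence of tile substitutions with finite local complexity has finitely many exceptional levels.
\end{theorem}

\begin{proof}
Fix $m$.
For $n\le m$, the map $c_n=(Q_n\cdots Q_{m-1})^{-1}\sigma_{[n,m)}$ is a subdivision.
For $n<m$, the equality $c_{n+1}(x)=c_{n+1}(x')$ implies $c_n(x)=c_n(x')$.
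For each exceptional $n<m$, surjectivity gives $x_n,x'_n\in X^{(m)}(\sigma)$ such that
\[
y_n=c_n(x_n)=c_n(x'_n)\text{ is aperiodic}\qquad\text{and}\qquad c_{n+1}(x_n)\ne c_{n+1}(x'_n).
\]
Choose an offset $v_n$ of $(x_n,x'_n)$.
Let $O_n$ be the set of triples $(U,U',v-v_n)$, where $(U,U',v)$ is an overlap of $(x_n,x'_n)$.
By Lemma~\ref{l:offsets}, the sets $O_n$ are subsets of a finite set that does not depend on $m$.
It suffices to show that they are distinct.

Suppose that $O_n=O_{n'}$ with $n<n'$, and let $\delta=v_{n'}-v_n$.
Since $c_n(x_{n'})=c_n(x'_{n'})$, Lemma~\ref{l:local} applies, with this $\delta$, to every overlap of $(x_n,x'_n)$ at every $(t,t')$.
Each tile of $y_n$ is within distance $1$ of such a point $t'$.
Thus $y_n+\delta=y_n$, and $\delta=0$.

The two pairs therefore have the same overlaps.
Given an overlap of $(x_n,x'_n)$ at $(t,t')$, let it occur in $(x_{n'},x'_{n'})$ at $(\tilde t,\tilde t')$.
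Since $n+1\le n'$, we obtain
\[
c_{n+1}(x_n)-t\equiv_\rho c_{n+1}(x_{n'})-\tilde t=c_{n+1}(x'_{n'})-\tilde t\equiv_{\rho-2}c_{n+1}(x'_n)-t.
\]
Every point of $\R^d$ is within distance $1$ of such a point $t$.
Hence $c_{n+1}(x_n)=c_{n+1}(x'_n)$, a contradiction.
\end{proof}

For a constant sequence, this recovers the unique composition property of aperiodic tilings \cite{Solomyak,Walton}.

\section{Supertiles of arbitrary shape}\label{s:shapes}
We return to $\Z^d$, and now allow supertiles that neither form a grid nor keep their shape from one level to the next.
A \emph{fusion rule} on $\Z^d$ \cite{FS} is given by finite alphabets $A_n$ and by finite nonempty \emph{tiles} $F_a\subset\Z^d$, $a\in A_n$.
Tiles of level $0$ are singletons, and each tile of level $n+1$ comes with a partition into translates of tiles of level $n$.
Cells $C_n$ and maps $\pi_n\colon C_{n+1}\to C_n$ are defined as in Section~\ref{s:recognizable}.
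Each tile of level $m\ge n$ carries a pattern on $C_n$.
Let $Y_n$ be the shift space of points whose factors all occur in these patterns.
By compactness, $\pi_n$ maps $Y_{n+1}$ onto $Y_n$.
The rule is \emph{recognizable at level $n$} if this map is injective.

By a \emph{system} we mean a continuous action $T$ of $\Z^d$ on a compact metrizable zero-dimensional space $\Omega$.
The inverse limit of the spaces $Y_n$ is an example.

\begin{definition}
A system has \emph{tower rank} at most $r$ if every finite clopen partition is refined by a partition $\{T^kB_a\mid a\in A,\ k\in F_a\}$, where $\Card(A)\le r$, the sets $B_a$ are clopen, and the sets $F_a\subset\Z^d$ are finite.
\end{definition}

For $d=1$, the tower rank of a minimal Cantor system is at most its topological rank.
The inverse limit of a fusion rule has tower rank at most $r$ if, for all $n$ and $R$, there is a level whose tiles, taken with the cells of level $n$ within distance $R$ of them, form at most $r$ patterns up to translation.

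\begin{definition}
A point $y$ is \emph{periodic on a tube of radius $R$} if there is a nonzero $u\in\Z^d$ such that $y(z+u)=y(z)$ for all $z$ within distance $R$ of the line $\R u$.
It is \emph{tube-aperiodic} if, for some $R$, no point of its orbit closure is periodic on a tube of radius $R$.
\end{definition}

For $d=1$, this says that the orbit closure has no periodic point.
For a locally constant function $f\colon A^{\Z^d}\to\Z$, we write $f_y(z)=f(T^zy)$.

\begin{lemma}\label{l:tubes}
Let $y\in A^{\Z^d}$, and let $E$ be a nonzero configuration on $\Z^d$.
Suppose that the pointwise product $Ef_y$ has an annihilator for every locally constant $f$.
Then $y$ is not tube-aperiodic.
\end{lemma}

\begin{proof}
We use induction on $d$.
Let $O$ be the orbit closure of the pair $(y,E)$.
If $O$ is finite, then $y$ has a nonzero period and we are done.
Assume that $O$ is infinite.

We first construct pairs $(y',E')\ne(y'',E'')$ that agree on a half-space, by the classical argument of \cite{BL}.
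If $O$ contains a pair with second component $0$, take translates $(y_i,E_i)$ of $(y,E)$ such that $E_i$ vanishes on the ball of radius $i$, and compare them with $(y_i,0)$.
Otherwise, compare two distinct elements of $O$ that agree on the ball of radius $i$.
In both cases, let $z_i$ be a position of disagreement of least norm, and apply $T^{z_i}$ to both pairs.
Along a subsequence, $z_i/|z_i|$ tends to a vector $v$, and the pairs tend to limits $(y',E')\in O$ and $(y'',E'')$.
These differ at the origin and agree on $H=\{z\mid\langle z,v\rangle<0\}$.
In both cases $E'\ne0$, and either $E''=0$ or $(y'',E'')\in O$.

For locally constant $g$, put $\Delta_g=E'g_{y'}-E''g_{y''}$.
Any annihilator of $Eg_y$ annihilates $\Delta_g$.
By Proposition~\ref{p:KS}, so does a product of differences.
Moreover, $\Delta_g$ vanishes on a translate of $H$.
The functions with this property form a module, on which $T^u-1$ is injective when $\langle u,v\rangle\ne0$.
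Hence $\Delta_g$ is annihilated by a possibly empty product of differences $T^u-1$ with $u\in K=\Z^d\cap v^\perp$.

There are $f$ and $z_0$ with $\Delta_f(z_0)\ne0$.
Indeed, if $E'\ne E''$ we take $f=1$.
Otherwise $y'\ne y''$, and we take $z_0$ with $E'(z_0)\ne0$ and $f$ that separates $T^{z_0}y'$ from $T^{z_0}y''$.
It follows that $K\ne\{0\}$.
For $d=1$ this is impossible, which settles the initial case.
In general, $K$ is isomorphic to $\Z^{d'}$ with $1\le d'<d$.

Fix $R$.
The points of $\Z^d$ within distance $R$ of the real span of $K$ form a set $S+K$ with $S$ finite.
Choose $h\in\Z^d$ with $h+S\subset H$, so that $h+S+K\subset H$.
For $k\in K$, put
\[
y^*(k)=\big(y'(h+s+k)\big)_{s\in S}\in A^S,\qquad E^*(k)=\Delta_f(z_0+k).
\]
Replacing $y'$ by $y''$ does not change $y^*$.
Thus, for every locally constant $g^*$ on $(A^S)^K$, there is a locally constant $g$ on $A^{\Z^d}$ such that
\[
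g^*_{y^*}(k)=g_{y'}(z_0+k)=g_{y''}(z_0+k)\qquad\text{for all }k\in K.
\]
Then $E^*(k)g^*_{y^*}(k)=\Delta_{fg}(z_0+k)$, and this function of $k$ has an annihilator in $\Q[K]$.

By induction, some limit of $K$-translates of $y^*$ is periodic on a tube of radius $R+\max_{s\in S}|s|$ in $K$.
(The induction hypothesis gives all radii, so the choice of a norm on $K$ does not matter.)
A limit point of the same translates of $T^hy'$ is periodic on a tube of radius $R$, and it lies in the orbit closure of $y$.
\end{proof}

\begin{theorem}\label{t:tubes}
Let $\Omega$ be a system of tower rank at most $r$.
Let $Y_0\leftarrow Y_1\leftarrow\cdots$ be shift spaces that are factors of $\Omega$, with commuting factor maps.
For all but at most $r$ indices $n$, every tube-aperiodic point of $Y_n$ has exactly one preimage in $Y_{n+1}$.
\end{theorem}

\begin{proof}
The locally constant functions $\Omega\to\Q$ form a $\Q[\Z^d]$-module.
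Any finite set of them lies in a submodule generated by the indicator functions of at most $r$ sets $B_a$.
This module thus has rank at most $r$.
Let $M_n$ be the submodule of functions that come from $Y_n$, and let $n$ be an index for which the conclusion of Lemma~\ref{l:rank} holds.

Suppose that $\xi\ne\xi'$ in $Y_{n+1}$ have the same image $y$.
Choose a locally constant integer-valued $\varphi$ with $\varphi(\xi)\ne\varphi(\xi')$, and let $E=\varphi_\xi-\varphi_{\xi'}$.
For every locally constant integer-valued $f$ on $Y_n$, the product $\varphi f$ lies in $M_{n+1}$.
Hence $q(\varphi f)\in M_n$ for some $q\ne0$.
Evaluating along the orbits of $\xi$ and $\xi'$ and subtracting, we get $q(Ef_y)=0$.
By Lemma~\ref{l:tubes}, $y$ is not tube-aperiodic.
\end{proof}

\begin{corollary}\label{c:DM}
Let $\Omega$ be a system of finite tower rank.
If it factors onto a shift space whose points are all tube-aperiodic, then it is conjugate to a shift space.
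In particular, $\Omega$ is conjugate to a shift space if $T^u$ is minimal for every $u\ne0$.
\end{corollary}

\begin{proof}
Let $Y_0$ be the given factor, and suppose that $\Omega$ is not conjugate to a shift space.
Then no coding by a finite clopen partition is injective.
By refining partitions, we obtain an infinite chain $Y_0\leftarrow Y_1\leftarrow\cdots$ in which no map is injective.
These maps are sliding block codes, so all points of each $Y_n$ are tube-aperiodic.
This contradicts Theorem~\ref{t:tubes}.

For the last assertion, we may assume that $\Omega$ is not a singleton.
Let $Y_0$ be the coding by a partition into two nonempty clopen sets.
Suppose that a point of $Y_0$ is periodic on a tube, with vector $u$.
By minimality of $T^u$, every $y\in Y_0$ satisfies $y(u)=y(0)$.
Then $T^u$ is the identity on $Y_0$, and $Y_0$ is a singleton, which is false.
\end{proof}

For $d=1$, a minimal Cantor system that is not an odometer factors onto an infinite minimal shift space.
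Corollary~\ref{c:DM} therefore contains the theorem of \cite{DM}.

We finally show that tube-aperiodicity cannot be weakened to aperiodicity in Theorem~\ref{t:tubes} and Corollary~\ref{c:DM}.
The same example shows that Theorem~\ref{t:morphisms} fails for boxes that are not required to form a grid.

\begin{example}\label{ex:bricks}
Let $d=2$, $k_n=4^{n+1}$, $W_0=1$ and $W_{n+1}=k_nW_n$.
There are two tiles of level $n$, both rectangles of height $4^n$: the tile $a_n$ has width $3^nW_n$, and the tile $b_n$ has width $W_n$.
Writing horizontal concatenation as a product, define the rows
\[
v_n=b_n^{k_n},\qquad w_n=b_n\,a_n\,b_n^{k_n-3^n-1},
\]
both of width $W_{n+1}$.
The tiles of the next level are the stacks
\[
a_{n+1}=\begin{bmatrix}v_n^{3^{n+1}}\\[2pt] a_n^{3k_n}\\[2pt] w_n^{3^{n+1}}\\[2pt] v_n^{3^{n+1}}\end{bmatrix},
\qquad
b_{n+1}=\begin{bmatrix}v_n\\ v_n\\ w_n\\ v_n\end{bmatrix}.
\]
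\end{example}

\begin{proposition}\label{p:example}
For the fusion rule of Example~\ref{ex:bricks}, each $Y_n$ is minimal and has only aperiodic points, and the inverse limit has tower rank at most $8$.
The rule is not recognizable at any level.
\end{proposition}

\begin{proof}
Each tile of level $m+1$ contains both tiles of level $m$.
A factor of a point of $Y_n$ therefore occurs in all tiles of some level, hence in all points of $Y_n$.
This proves minimality.

Let $S_m$ be the bi-infinite row $\cdots a_ma_ma_m\cdots$.
At level $m$, the strip $S_{m+1}$ consists of a copy of $S_m$ and of three rows of period $W_{m+1}$, one above it and two below it.
By induction on $m\ge n$, the subdivision of $S_m$ into tiles of level $n$ is invariant under horizontal translation by $3^nW_m$.

Fix $n$, and let $m\ge n+2$.
The row $a_m^{3k_m}$ of $a_{m+1}$ is a piece of $S_m$, and it contains a piece of $S_{n+1}$.
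Let $z_m$ be the lower left corner of a tile $a_{n+1}$ of this piece that lies in the second copy of $a_m$.
Let $z'_m=z_m+(3^nW_m,0)$.
The balls of radius $4^{m-1}$ around $z_m$ and $z'_m$ lie in the row $a_m^{3k_m}$, so they carry the same pattern of level $n$.
The width of $a_{n+1}$ is divisible by $3^{n+1}$, while $3^nW_m$ is not.
Hence the cells of level $n+1$ at $z_m$ and $z'_m$ differ.
Letting $m$ tend to infinity along a subsequence, we obtain $\xi\ne\xi'$ in $Y_{n+1}$ with the same image in $Y_n$.

The image $y$ of $\xi$ in $Y_0$ is an increasing union of subdivided strips $S_m$.
By induction, every row of height one in $b_m$ begins with $b_0$, and exactly one such row in $a_m$ contains no $b_0$.
So exactly one row of $y$ contains no $b_0$, and all periods of $y$ are horizontal.
Since $w_m$ contains $a_mb_m$, the horizontal word $a_0^{\,l}b_0$ occurs in $y$ for every $l$.
Thus $y$ is aperiodic.
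By minimality, all points of $Y_0$ are aperiodic, and hence so are all points of each $Y_n$.

In a point of $Y_m$, $m\ge1$, the tiles form horizontal rows, and the abscissas of their left sides are congruent modulo $W_m$.
The top and bottom rows of both tiles consist of copies of $b_{m-1}$.
A tile and its two horizontal neighbors therefore determine the cells of level $m-1$ within distance $4^{m-1}$ of this tile.
There are at most $8$ such triples, which bounds the tower rank.
\end{proof}

Two questions remain.
For $d=1$, the bound $3r^2$ of Theorem~\ref{t:morphisms} is weaker than the optimal bound $r-2$ of \cite{BPRS}, and it is open whether a bound linear in $r$ holds in each dimension.
The theorem of \cite{BPRS} also covers erasing morphisms.
Our proof draws all levels at a common scale, and it does not apply to morphisms that erase whole rows or columns.

\begin{thebibliography}{99}

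\bibitem{AS}
Nathalie Aubrun and Mathieu Sablik.
\newblock Multidimensional effective $S$-adic systems are sofic.
\newblock arXiv:1103.0895.

\bibitem{BPR}
Marie-Pierre B\'eal, Dominique Perrin, and Antonio Restivo.
\newblock Recognizability of morphisms.
\newblock {\em Ergodic Theory Dynam. Systems}, 43(11):3578--3602, 2023.

\bibitem{BPRS}
Marie-Pierre B\'eal, Dominique Perrin, Antonio Restivo, and Wolfgang Steiner.
\newblock Recognizability in $S$-adic shifts.
\newblock arXiv preprint, February 2023.

\bibitem{BSTY}
Val\'erie Berth\'e, Wolfgang Steiner, J\"org~M. Thuswaldner, and Reem Yassawi.
\newblock Recognizability for sequences of morphisms.
\newblock {\em Ergodic Theory Dynam. Systems}, 39(11):2896--2931, 2019.

\bibitem{BKM}
Sergey Bezuglyi, Jan Kwiatkowski, and Konstantin Medynets.
\newblock Aperiodic substitution systems and their Bratteli diagrams.
\newblock {\em Ergodic Theory Dynam. Systems}, 29(1):37--72, 2009.

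\bibitem{BL}
Mike Boyle and Douglas Lind.
\newblock Expansive subdynamics.
\newblock {\em Trans. Amer. Math. Soc.}, 349(1):55--102, 1997.

\bibitem{BS}
David Burguet and Ruxi Shi.
\newblock Multiplicity of topological systems.
\newblock arXiv:2307.08906.

\bibitem{Cabezas}
Christopher Cabezas.
\newblock Homomorphisms between multidimensional constant-shape substitutions.
\newblock arXiv:2106.10504.

\bibitem{CL}
Christopher Cabezas and Julien Leroy.
\newblock Decidability of the isomorphism problem between multidimensional substitutive subshifts.
\newblock arXiv:2403.11357.

\bibitem{CS}
Mar\'ia~Isabel Cortez and Boris Solomyak.
\newblock Invariant measures for non-primitive tiling substitutions.
\newblock {\em J. Anal. Math.}, 115:293--342, 2011.

\bibitem{DM}
Tomasz Downarowicz and Alejandro Maass.
\newblock Finite-rank Bratteli--Vershik diagrams are expansive.
\newblock {\em Ergodic Theory Dynam. Systems}, 28(3):739--747, 2008.

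\bibitem{FS}
Natalie~Priebe Frank and Lorenzo Sadun.
\newblock Fusion: a general framework for hierarchical tilings of $\R^d$.
\newblock {\em Geom. Dedicata}, 171:149--186, 2014.

\bibitem{KS}
Jarkko Kari and Michal Szabados.
\newblock An algebraic geometric approach to Nivat's conjecture.
\newblock {\em Inform. and Comput.}, 271:104481, 2020.
\newblock arXiv:1605.05929.

\bibitem{Labbe}
S\'ebastien Labb\'e.
\newblock Rauzy induction of polygon partitions and toral $\Z^2$-rotations.
\newblock arXiv:1906.01104.

\bibitem{Moczurad}
W{\l}odzimierz Moczurad.
\newblock Defect theorem in the plane.
\newblock {\em RAIRO Theor. Inform. Appl.}, 41(4):403--409, 2007.

\bibitem{Mosse1992}
Brigitte Moss\'e.
\newblock Puissances de mots et reconnaissabilit\'e des points fixes d'une substitution.
\newblock {\em Theoret. Comput. Sci.}, 99(2):327--334, 1992.

\bibitem{Mosse1996}
Brigitte Moss\'e.
\newblock Reconnaissabilit\'e des substitutions et complexit\'e des suites automatiques.
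\newblock {\em Bull. Soc. Math. France}, 124(2):329--346, 1996.

\bibitem{Mozes}
Shahar Mozes.
\newblock Tilings, substitution systems and dynamical systems generated by them.
\newblock {\em J. Anal. Math.}, 53:139--186, 1989.

\bibitem{Saarela}
Aleksi Saarela.
\newblock Systems of word equations, polynomials and linear algebra: a new approach.
\newblock {\em European J. Combin.}, 47:1--14, 2015.

\bibitem{Solomyak}
Boris Solomyak.
\newblock Nonperiodicity implies unique composition for self-similar translationally finite tilings.
\newblock {\em Discrete Comput. Geom.}, 20(2):265--279, 1998.

\bibitem{Walton}
James~J. Walton.
\newblock Recognisability for generalised hierarchical pattern spaces of finite local complexity.
\newblock arXiv:2509.21001.

\end{thebibliography}
\end{document}
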